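\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stick figures with prescribed deficiency module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deficiency module of a curve in $\pr^3$ measures how far the curve is from being arithmetically Cohen-Macaulay (ACM). We prove that every graded module of finite length is, up to shift, the deficiency module of a stick figure, that is, of a union of lines with no three through a point. Thus every even liaison class of space curves contains a stick figure. We deduce a stable form of Zeuthen's problem. We also show that every even liaison class contains the reduced singular locus of a plane arrangement, which answers a question of Migliore, Nagel and Schenck.
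\end{abstract}
\maketitle

\section{Introduction}

Let $C\subseteq\pr^3$ be a curve and let $S=k[x_0,\ldots,x_3]$. The {\bf deficiency module}, or Hartshorne-Rao module, of $C$ is the graded $S$-module
\[M(C)=\bigoplus_{i}H^1(\pr^3,\mathcal I_C(i)).\]
It has finite length, and it vanishes exactly when $C$ is {\bf arithmetically Cohen-Macaulay} (ACM). Rao \cite{R} proved that, up to shift, this module determines the even liaison class of $C$, and that every graded module of finite length comes from a smooth curve.

Unions of lines are much more rigid than smooth curves. Guardo and Van Tuyl \cite{GVT} studied ACM sets of points in multiprojective spaces as one case of a wider question: when is a union of linear spaces ACM? For instance, a set of points in $\pr^1\times\pr^1$ is a union of lines in $\pr^3$. A {\bf stick figure} is a reduced union of lines, at most two of which pass through any point. To list all the ways in which such curves can fail to be ACM is to solve the following problem.

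\begin{problem}\label{prob}
Determine, up to shift, the deficiency modules of unions of lines in $\pr^3$, and in particular of stick figures.
\end{problem}

The earlier work grew out of Zeuthen's problem, which asks whether every smooth space curve specializes to a stick figure. Gaeta \cite{G} proved this for ACM curves. Bolondi and Migliore \cite{BM1,BM2} proved it for arithmetically Buchsbaum curves, so every module annihilated by the variables occurs in Problem \ref{prob}. Hartshorne \cite{H2} showed that the answer to Zeuthen's problem is negative in general; see \cite[Section 3]{MN1} for a survey. To our knowledge it was not known whether every module comes from a union of lines, even with arbitrary singularities allowed. We solve Problem \ref{prob} completely.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $M$ be a graded $S$-module of finite length. For every sufficiently large $h$ there is a stick figure $Y\subseteq\pr^3$ with $M(Y)\cong M(-h)$. In particular, every even liaison class of curves in $\pr^3$ contains a stick figure.
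\end{theorem}

One consequence is that every obstruction to Zeuthen's problem disappears after basic double links.

\begin{theorem}[Theorem \ref{zeuthen}]\label{intro2}
After finitely many basic double links, any curve in $\pr^3$ belongs to an irreducible flat family of curves, with constant cohomology, that contains a stick figure.
\end{theorem}

Migliore, Nagel and Schenck \cite[Section 6]{MNS} asked which even liaison classes contain the singular locus of a plane arrangement, taken either with its reduced structure or with its unmixed Jacobian structure. They realized the modules concentrated in one degree; see also \cite{MN2}. We answer the question for the reduced structure.

\begin{theorem}[Theorem \ref{arrangement}]\label{intro3}
Every graded $S$-module of finite length is, up to shift, the deficiency module of the reduced singular locus of an arrangement of planes in $\pr^3$.
\end{theorem}

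The paper is organized as follows. Section 2 collects the facts we need about liaison and about divisors on a union of planes. These are special cases of Hartshorne's generalized divisors \cite{H1}. In Section 3 we prove a moving lemma in the spirit of Chow's. It turns an integer combination of lines on a union of planes into a stick figure with the same module.

Section 4 contains the main step: the modules of stick figures are closed under dividing by a socle element. Such an element is described by a plane curve, which need not be a union of lines. We keep only the restriction of its equation to certain lines of that plane. We then alter this restriction one line at a time, using the tangent planes of a quadric, until it comes from a quotient of products of linear forms. In Section 5 we deduce the three theorems above.

\section{Preliminaries}

The field $k$ is algebraically closed and $\m=(x_0,\ldots,x_3)$. A {\bf curve} is a subscheme of $\pr^3$ of pure dimension one with no embedded points, possibly empty. A surface and its equation are denoted by the same letter. We write $M\sim M'$ if two graded modules are isomorphic up to shift, and $M^\vee$ for the graded $k$-dual of $M$. Put $\HH(N)=H^2_{\m}(N)$, so that $M(C)=\HH(I_C)$. Since $H^2_\m(S)=H^3_\m(S)=0$,
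\begin{equation}\label{free}
\HH(N/N')\cong\HH(N)\quad\text{for every graded free submodule }N'\subseteq N.
\end{equation}

We use three known results. Parts (a) and (b) are in \cite{R} (see also \cite{M}), and part (c) is in \cite{B,MDP}.

\begin{theorem}\label{known}
Let $C$ and $C'$ be curves in $\pr^3$.
\begin{enumerate}
\item[(a)] If they are linked by a complete intersection, then $M(C')\sim M(C)^\vee$.
\item[(b)] They are evenly linked if and only if $M(C')\sim M(C)$.
\item[(c)] If they have the same Hilbert function and $M(C')\cong M(C)$, then they belong to an irreducible flat family of curves with constant cohomology.
\end{enumerate}
\end{theorem}

Let $\Sigma$ be a union of distinct planes and $R=S/(\Sigma)$. A {\bf rational form} on $\Sigma$ is a homogeneous element of the total ring of fractions of $R$. It is regular, or a unit, {\bf along} an irreducible curve if it is so at the generic point of that curve. Since $R$ is Cohen-Macaulay, a rational form that is regular along every curve lies in $R$.

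\begin{lemma}\label{dual}
If $C\subseteq\Sigma$ is a curve, then $\HH(R:I_CR)\sim M(C)^\vee$, where the colon is taken in the total ring of fractions.
\end{lemma}

\begin{proof}
Choose a form $G\in I_C$ coprime to $\Sigma$, and let $(\Sigma,G)$ link $C$ to $C'$. Then $G\cdot(R:I_CR)=I_{C'}R$. Apply \eqref{free} and Theorem \ref{known}(a).
\end{proof}

\begin{definition}
The union $\Sigma$ is {\bf simple} if no three of its planes contain a common line. A line lying on two of the planes is a {\bf double line}. We write $m(p)$ for the number of planes through a point $p$, and $\Theta$ for the finite set of points with $m(p)\geq3$. A {\bf linear divisor} on $\Sigma$ is an integer combination of lines of $\Sigma$, none of them double.
\end{definition}

Let $\Delta$ be a linear divisor on a simple $\Sigma$. We define $I_\Sigma(\Delta)$ to be the graded module spanned by the rational forms that are regular along the double lines and whose order along every other curve is at least its coefficient in $\Delta$. If $\Delta=Y$ is effective and reduced, then $I_\Sigma(Y)=I_YR$ and $I_\Sigma(-Y)=R:I_YR$. In particular $\HH(I_\Sigma(Y))\cong M(Y)$.

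A rational form $\Phi$ is {\bf split} if it is a unit along the double lines and, on each plane, is a nonzero quotient of products of linear forms. It then has a linear divisor $\dv\Phi$, and
\begin{equation}\label{mult}
I_\Sigma(\Delta+\dv\Phi)=\Phi\cdot I_\Sigma(\Delta).
\end{equation}
We call $\Phi$ {\bf elementary} if it is a quotient of products of linear forms of $S$, none of which vanishes on a double line or a plane of $\Sigma$.

For a plane $\Pi$ of $\Sigma$ and $p\in\Pi$, let $d_\Pi(\Delta,p)$ be the sum of the coefficients in $\Delta$ of the lines of $\Pi$ through $p$. If $p$ lies on exactly two planes $\Pi$ and $\Pi'$, put
\[\delta_p(\Delta)=|d_\Pi(\Delta,p)-d_{\Pi'}(\Delta,p)|.\]
At all other points put $\delta_p(\Delta)=0$.

\begin{lemma}\label{invariant}
If $p\in\Pi\cap\Pi'$, then $d_\Pi(\Delta,p)-d_{\Pi'}(\Delta,p)$ does not change when the divisor of a split form is added to $\Delta$.
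\end{lemma}

\begin{proof}
Both $d_\Pi(\dv\Phi,p)$ and $d_{\Pi'}(\dv\Phi,p)$ equal the order at $p$ of the restriction of $\Phi$ to $\Pi\cap\Pi'$.
\end{proof}

\begin{remark}\label{cover}
A general plane through a line $\ell$ avoids any given finite set of points off $\ell$. It meets a plane $\Pi\not\supseteq\ell$ in a general line through $\ell\cap\Pi$. A {\bf general cover} of a stick figure $Y$ is a union $F$ of general planes, one through each line of $Y$. It is simple, $Y$ is a linear divisor on it, and each point of $Y$ lies on at most two of its planes.

If a stick figure $Y$ is a linear divisor on any simple $F$, and $H$ is a general plane, then $Y+\dv H$ is a stick figure with module $M(Y)(-1)$. Its ideal is $HI_Y+(F)$, so it is a {\bf basic double link} of $Y$ in the sense of Lazarsfeld and Rao \cite{LR}.
\end{remark}

\section{Unions of lines and their singular points}

In this section $\Sigma$ is a simple union of planes. Our aim is to replace a linear divisor by a stick figure without changing its module. A point of a reduced union of lines is {\bf bad} if at least three of the lines pass through it.

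Suppose a line $\ell\subseteq\Pi$ occurs in a linear divisor with a coefficient of sign $\epsilon$. To {\bf move} $\ell$ is to subtract $\epsilon\dv H$, where $H$ is a general plane through $\ell$. This trades one copy of $\epsilon\ell$ for
\[-\epsilon\sum_{\Pi'\neq\Pi}H\cap\Pi'.\]
When we move all the lines of a divisor, each copy of each line is moved by a plane of its own.

\begin{lemma}\label{moving}
Let $\Delta$ be a linear divisor whose support misses $\Theta$. Let $W\subseteq\Sigma$ be a finite union of lines, none of them double, and let $Z$ be a finite set of points. There is an elementary form $\Psi$ such that $\Delta'=\Delta+\dv\Psi$ is effective and reduced, misses $\Theta$, has no line in common with $W$, and satisfies the following.
\begin{enumerate}
\item[(a)] If $\delta_p(\Delta)>0$, then exactly $\delta_p(\Delta)$ lines of $\Delta'$ pass through $p$, all in one plane of $\Sigma$. No line of $\Delta'$ contains two such points.
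\item[(b)] Every other point of $\Delta'$ lies outside $Z$, and on at most two lines of $W\cup\Delta'$.
\item[(c)] No factor of $\Psi$ vanishes on a line of $W$ that does not occur in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $p$ a double point if $m(p)=2$. Its {\bf weight} is the sum of the absolute values of the coefficients of the lines through it. Let $Z_0$ be the finite set of double points lying in $Z$, on $W$, or on the support of $\Delta$.

Each plane used below is general in the pencil through a line of the current divisor. So we may assume that the new lines miss $\Theta$ and differ from the lines already present and from those of $W$. We may also assume that, away from the axis of its pencil, each plane avoids $Z_0$ and the double points on the current divisor. In particular (c) will hold.

Moving $\ell$ does not change the weight of a double point on $\ell$, since one line through that point is traded for another. At the other double points on the moving plane the weight goes from $0$ to $2$.

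Suppose the weight of $p\in Z_0$ exceeds $\delta_p(\Delta)$, and let $\Pi,\Pi'$ be the planes through $p$. Then two lines through $p$ either lie in the same plane and have opposite signs, or lie in different planes and have the same sign. Moving one line reduces the second case to the first. So let $\ell,\ell'\subseteq\Pi$ pass through $p$, with positive and negative coefficient respectively. Take a general line $n\subseteq\Pi'$ through $p$, and add the divisor of $\langle\ell',n\rangle/\langle\ell,n\rangle$. The line $n$ cancels, so the weight of $p$ drops by $2$. The other double points of $\ell$ and $\ell'$ keep their weights. At the remaining double points on these two planes, including those on $n$, the weight goes from $0$ to $2$.

After finitely many such steps each $p\in Z_0$ has weight $\delta_p(\Delta)$, and every other double point has weight $0$ or $2$. Further moves preserve this. Now move all the positive lines, so that only negative lines remain. Then move all the lines once more, and call the result $\Delta'$. It is effective and reduced.

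Each line of $\Delta'$ is general among the lines of its plane through some double point, so it contains at most one point of $Z_0$. Together with the weights, this gives (a), and it gives (b) at double points. In the last round of moves we can also make each new line avoid the points with $m(p)=1$ that lie in $Z$, or on two lines from $W$ and the lines already produced in that round. Two lines produced by the same move lie in different planes. This gives (b) when $m(p)=1$.
\end{proof}

We next allow the divisor to pass through points on three planes. The computation in the proof is Menelaus' theorem, that is, the group law on a triangle.

\begin{proposition}\label{normal}
Let $\Delta$ be a linear divisor with $m(p)\leq3$ at every point of its support. There is an elementary form $\Psi$ such that $Y=\Delta+\dv\Psi$ is effective and reduced, and satisfies the following.
\begin{enumerate}
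\item[(a)] If $p$ is a bad point of $Y$ with $m(p)\leq2$, then $m(p)=2$ and the lines of $Y$ through $p$ lie in one plane of $\Sigma$.
\item[(b)] If $p\in Y\cap\Theta$, then $m(p)=3$. Moreover, either $\min_\Pi d_\Pi(Y,p)=0$, or this minimum is $1$ and at most four lines of $Y$ pass through $p$.
\item[(c)] No line of $Y$ contains two bad points.
\end{enumerate}
\end{proposition}

\begin{proof}
After moving all the lines once, we may assume that each line of $\Delta$ contains at most one point of $\Theta$. The hypothesis still holds.

Let $q\in\Theta$ lie on the support, and let $\Pi_1,\Pi_2,\Pi_3$ be the planes through $q$. Call a line of $\Sigma$ or a plane through $q$ {\bf admissible} if it contains no double line and no other point of $\Theta$. The plane $a_1\Pi_1+a_2\Pi_2+a_3\Pi_3$, with all $a_i\neq0$, cuts $\Pi_1,\Pi_2,\Pi_3$ in lines that we denote by
\[[a_2/a_3]_1,\qquad[a_3/a_1]_2,\qquad[a_1/a_2]_3.\]
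Thus $[t_1]_1,[t_2]_2,[t_3]_3$ are coplanar if and only if $t_1t_2t_3=1$.

Let $\equiv$ be the congruence on combinations of admissible lines through $q$ that is generated by the triples cut by admissible planes. For such a combination $\Gamma$, let $d_i(\Gamma)=d_{\Pi_i}(\Gamma,q)$. Let $\kappa(\Gamma)\in k^*$ be the product of the parameters of its lines, with the coefficients as exponents.

\smallskip\noindent{\it Claim.} If $\kappa(\Gamma)=1$ and $d_1(\Gamma)=d_2(\Gamma)=d_3(\Gamma)$, then $\Gamma\equiv0$.

\smallskip\noindent{\it Proof of Claim.} Let $[\rho s]_i$ and $[s]_i$ be admissible, and let $j\neq i$. Comparing two admissible planes that have the same trace on the third plane, we get
\[[\rho s]_i-[s]_i\equiv[\rho t]_j-[t]_j\quad\text{for general }t.\]
Any two differences with the same ratio $\rho$ can be compared in this way with one general difference. So the class $e(\rho)$ of such a difference depends only on $\rho$. Clearly $e(\rho\rho')=e(\rho)+e(\rho')$. After subtracting a multiple of an admissible triple, we may assume that all $d_i(\Gamma)=0$. Then $\Gamma$ is a sum of differences, and its class is $e(\kappa(\Gamma))=0$. \hfill$\Box$

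\smallskip
Let $\Delta_q$ be the part of $\Delta$ passing through $q$. Order the planes so that $d_1(\Delta_q)\geq d_2(\Delta_q)\geq d_3(\Delta_q)$, and put $e_i=d_i(\Delta_q)-d_3(\Delta_q)$. Choose an effective $\Gamma_q$ with $\kappa(\Gamma_q)=\kappa(\Delta_q)$ and with degrees
\[(e_1,e_2,0)\ \text{ if }e_1+e_2\geq2,\qquad(e_1+1,e_2+1,1)\ \text{ otherwise}.\]
It has at least two lines, subject to one condition on the product of their parameters. So its lines can be taken distinct and admissible, and avoiding any given finite set of points other than $q$.

Choose the $\Gamma_q$ in succession, and let $W$ be their sum. We can arrange that a point with $m(p)=1$ lies on at most two lines of $W$. We can also arrange that a point of $W$ with $m(p)=2$ lies on only one line of $W$ and has $\delta_p(\Delta)=0$.

The divisor of an admissible plane through $q$ consists of a triple through $q$ and of lines that miss $\Theta$. By the Claim, we can therefore add an elementary divisor to $\Delta$ and obtain $W+\Delta_1$, where $\Delta_1$ misses $\Theta$. Apply Lemma \ref{moving} to $\Delta_1$ and $W$, and put $Y=W+\Delta_1'$.

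At a point of $W$ with $m(p)=2$ we have $\delta_p(\Delta_1)=1$ by Lemma \ref{invariant}, so exactly two lines of $Y$ pass through it. Hence each bad point of $Y$ is one of the points $q$, or is a point off $W$ with $\delta_p(\Delta_1)\geq3$. Properties (a), (b) and (c) now follow from Lemma \ref{moving} and the choice of the $\Gamma_q$.
\end{proof}

The remaining bad points can be removed by changing the surface.

\begin{theorem}\label{resolve}
Let $\Delta$ be a linear divisor on a simple union of planes $\Sigma$, with $m(p)\leq3$ at every point of its support. There is a stick figure $Y$ with $M(Y)\sim\HH(I_\Sigma(\Delta))$.
\end{theorem}

\begin{proof}
Let $Y$ be given by Proposition \ref{normal}. It has the required module by \eqref{mult}. Call a bad point {\bf tame} if the lines through it lie in the union of two planes whose common line is not a line of $Y$.

Every bad point of $Y$ is tame. If its lines are coplanar, take a general plane through the point as the second plane. If they lie in two planes of $\Sigma$, take these. Otherwise there are at most four lines. If all but one are coplanar, take their plane and a general plane through the last line. If not, split the four lines into two pairs.

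We use induction on the number of bad points. We retain only that these points are tame and that no line contains two of them. Let $p$ be a bad point, with planes $\Pi_1$ and $\Pi_2$. Form a new simple surface from $\Pi_1$, $\Pi_2$ and a general plane through each line of $Y$ not contained in $\Pi_1\cup\Pi_2$. On it, $Y=\Gamma+W$ is a linear divisor, where $\Gamma$ is the sum of the lines through $p$. We have $m(p)=2$. Any other point $w$ of $\Gamma$ lies on just one of $\Pi_1,\Pi_2$ and on at most one line of $W$. Hence $m(w)\leq2$ and $\delta_w(\Gamma)\leq1$.

Apply Lemma \ref{moving} to $\Gamma$ and $W$. The curve $W+\Gamma'$ has the same module as $Y$ up to shift. It has no new bad points, and $\Gamma'$ misses the bad points other than $p$. If $p$ is still bad, its lines now lie in a single plane. In that case repeat the construction with this single plane in place of $\Pi_1\cup\Pi_2$. Now $m(p)=1$, so Lemma \ref{moving}(b) shows that $p$ is no longer bad.
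\end{proof}

\section{Unions of lines and their plane sections}

The goal of this section is Theorem \ref{socle}. Fix a plane $T$ and a nonempty union $E\subseteq T$ of lines, no three of them concurrent. We consider families $\sigma=(\sigma_L)$ of nonzero rational forms of a common degree on the lines $L$ of $E$. No compatibility at the nodes of $E$ is required. Let $\mathcal P$ be the group of families obtained by restricting quotients of products of linear forms on $T$, where no factor vanishes on a line of $E$.

\begin{definition}
A {\bf marking} is a pair $(D,\sigma)$ with the following properties.
\begin{enumerate}
\item[(i)] $D\cup E$ is a stick figure, and $T$ contains no line and no node of $D$.
\item[(ii)] Each $\sigma_L$ is a polynomial form, and it vanishes at the points of $D\cap L$.
\end{enumerate}
If $\sigma$ has degree $c$, we put
\[G(D,\sigma)=\{(f,u)\in I_D\oplus S(-c)\mid f=u\sigma\text{ on }E\}.\]
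\end{definition}

Let $F$ be a simple union of planes on which $E$ is a linear divisor, and let $\Delta$ be a linear divisor on $F$ in which no line of $E$ occurs. For any family $\sigma$, define $N_F(\Delta,\sigma)$ in the same way as $G(D,\sigma)$, with $I_F(\Delta)$ in place of $I_D$. If $D$ is a linear divisor on $F$, then $N_F(D,\sigma)=G(D,\sigma)/S\cdot(F,0)$. So by \eqref{free},
\begin{equation}\label{GN}
\HH(N_F(D,\sigma))\cong\HH(G(D,\sigma)).
\end{equation}
If $\Phi$ is a split form on $F$ that is a unit along $E$, then the map $(f,u)\mapsto(\Phi f,u)$ shows that
\begin{equation}\label{NN}
N_F(\Delta,\sigma)\sim N_F(\Delta+\dv\Phi,\Phi\sigma).
\end{equation}

We will use \eqref{NN} to bring $\sigma$ into $\mathcal P$. The forms $\Phi$ will come from a smooth quadric, which splits on each of its tangent planes.

\begin{lemma}\label{quadric}
Let $W$ be a stick figure containing a line $L\subseteq T$. Let $x,y\in L$ be distinct points that lie on no other line of $W$. There are a smooth quadric $Q\supseteq L$ with tangent plane $T$ at $y$, and a simple union $F\supseteq W$ of tangent planes of $Q$, such that:
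\begin{enumerate}
\item[(a)] $Q$ contains no line of $W$ other than $L$;
\item[(b)] the only plane of $F$ containing $L$ is the tangent plane $\Pi$ at $x$;
\item[(c)] no line of $W$ or of $Q$ is a double line of $F$, and $Q\cap\Theta=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\{x_0=0\}$ and $L=\{x_0=x_1=0\}$. Let $Q=x_0\alpha+x_1\beta$, where $\alpha$ and $\beta$ are linear forms, general subject to $\beta(y)=0$. Then $Q$ is smooth, with tangent plane $T$ at $y$. Containing a line that misses $y$ imposes three conditions on $Q$ if the line misses $L$, and two conditions if it meets $L$. In particular (a) holds. The second line of $Q$ through $y$ is a general line of $T$ through $y$, so it meets only those lines of $W$ that lie in $T$.

Let $L',L''$ be two lines of $W$ other than $L$. The lines meeting both form a family of dimension two. Since $L,L',L''$ are not concurrent, the lines meeting all three either form a family of dimension one, or lie in a plane that contains $L,L',L''$. Counting dimensions, we obtain:
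\begin{quote}
$(*)$ If a line $N\neq L$ of $Q$ meets $L'$ and $L''$, then $N,L,L',L''$ are coplanar.
\end{quote}
Likewise, the second line $N_x$ of $Q$ through $x$ meets no line of $W$ other than $L$. Finally, if $L'$ meets $L$ at $p$, then the tangent plane at $p$ is a general plane through $L$, so it does not contain $L'$.

For each $L'\neq L$ choose a point of $L'\cap Q$, taking $L'\cap L$ if the two lines meet. Let $F_{L'}$ be the plane spanned by $L'$ and the line of $Q$ through this point in the ruling opposite to $L$. It is a tangent plane, and it does not contain $L$. Let $F$ be the union of $\Pi$ and the $F_{L'}$. Then (b) holds.

Both lines of $Q\cap F_{L'}$ meet $L'$. Neither meets a line $L''\neq L,L'$ of $W$, since $(*)$ would then give $L\subseteq F_{L'}$. Therefore $F_{L'}$ contains no other line of $W$, and it shares no line of $Q$ with $F_{L''}$. The same two statements hold for $\Pi$, because $Q\cap\Pi=L\cup N_x$.

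A line not contained in $Q$ lies on at most two tangent planes, so $F$ is simple. A plane of $F$ through a point of $Q$ contains one of the two lines of $Q$ through that point. Hence $Q\cap\Theta=\emptyset$.
\end{proof}

\begin{proposition}\label{flex}
Let $(D,\sigma)$ be a marking, $L$ a line of $E$, and $Z\subseteq E$ a finite set. Let $t$ be a rational function on $L$ with a single zero $x$ and a single pole $y$, neither on another line of $D\cup E$. Let $\tau$ be the family equal to $t$ on $L$ and to $1$ on the other lines. Then there is a marking $(D',\sigma')$ such that
\[\sigma'\in\sigma\tau\mathcal P,\qquad D'\cap Z=D\cap Z,\qquad\HH(G(D',\sigma'))\sim\HH(G(D,\sigma)).\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{quadric} to $D\cup E$. Choose coordinates with $T=\{x_0=0\}$ and $\Pi=\{x_1=0\}$, and write $Q=x_0\alpha+x_1\beta$. On $L$, the form $\alpha$ vanishes exactly at $x$ and the form $\beta$ exactly at $y$. For nonzero constants $a,b,b'$, put
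\[\Phi_0=\frac{Q\,(x_1+ax_0)}{(x_1+bx_0)(x_1+b'x_0)}.\]
Then
\[\Phi_0|_T=\beta,\qquad\Phi_0|_\Pi=\frac{a}{bb'}\,\alpha.\]
Regard $\Phi_0$ as a rational form on $F$. Its value along $L$ is computed on $\Pi$, which is the only plane of $F$ containing $L$. Its value along the other lines of $E$ can be computed on $T$. So $\Phi_0$ is a unit along $E$, and $\Phi_0|_E=\beta\tau$ for one value of $a/(bb')$.

Fix this value and take $b,b'$ general. The three planes through $L$ that appear in $\Phi_0$ then contain no double line and no point of $\Theta$. Hence $\Phi_0$ is split, and $\Delta=\dv\Phi_0$ misses $\Theta$. By Lemma \ref{invariant}, $\delta_p(\Delta)=0$ for all $p$.

The tangent plane $T$ is not a plane of $F$. No line of $F\cap T$ is double, for such a line would lie on three tangent planes, and hence on $Q$. So Lemma \ref{moving} applies to $\Delta$, with $W=D\cup(F\cap T)$ and the given set $Z$. Put
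\[\Phi=\Phi_0\Psi,\qquad D'=D+\dv\Phi,\qquad\sigma'=\Phi\sigma.\]
By part (b) of that lemma, $D'\cup E$ is a stick figure and $D'\cap Z=D\cap Z$. A point of $\dv\Phi$ on $T$ lies on a line of $F\cap T$, so it lies on no second line of $D'$. Since $\dv\Phi$ is effective, $\Phi$ is a polynomial form on $F$ vanishing on the new lines. By part (c), $\Psi|_E\in\mathcal P$. Thus $(D',\sigma')$ is a marking and $\sigma'\in\sigma\tau\mathcal P$. The last assertion follows from \eqref{GN} and \eqref{NN}.
\end{proof}

\begin{proposition}\label{close}
If $(D,\sigma)$ is a marking with $\sigma\in\mathcal P$, then there is a stick figure $Y$ with $M(Y)\sim\HH(G(D,\sigma))$.
\end{proposition}

\begin{proof}
Write $\sigma=\pi|_E$, with $\pi$ a quotient of products of linear forms on $T$ as in the definition of $\mathcal P$. Let $F$ be a general cover of $D\cup E$, and let $\Sigma=F\cup T$. Then $\Sigma$ is simple, no point lies on four of its planes, and $\Delta=D+\dv_T\pi$ is a linear divisor on it. The lines of $E$ are double lines of $\Sigma$. Apply Proposition \ref{normal} to $-\Delta$, to obtain
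\[\Lambda=-\Delta+\dv\Psi=\Lambda_F+\Lambda_T,\]
where $\Lambda_T$ is the part contained in $T$. Then $P=\Psi|_T/\pi$ is an equation of $\Lambda_T$ in $T$. By \eqref{GN}, and by \eqref{NN} with $\Phi=\Psi^{-1}$,
\[\HH(G(D,\sigma))\sim\HH(N),\qquad\text{where }N=N_F(-\Lambda_F,1/P).\]
Let $\widetilde P$ be a product of general planes, one through each line of $\Lambda_T$, scaled so that $\widetilde P|_T=P$. The surface $\Sigma'=F\cup\widetilde P$ is simple, and $E-\Lambda_F$ is a linear divisor on it.

\smallskip\noindent{\it Step 1. Each point $p$ of $E\cup\Lambda_F$ lies on at most three planes of $\Sigma'$.}

If $p\notin T$, this follows from the generality of $\widetilde P$. If $p\in T$, then $p$ lies on $m(p)-1+d_T(\Lambda,p)$ planes of $\Sigma'$, where $m(p)\in\{2,3\}$ refers to $\Sigma$. So it suffices to prove that $d_T(\Lambda,p)\leq1$.

Suppose first that $p$ lies on a line $L$ of $E$, or that $m(p)=3$. We claim that
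\[d_T(\Delta,p)\geq d_\Pi(\Delta,p)\quad\text{for every plane }\Pi\text{ of }F\text{ through }p.\]
If $p\in L$, the left side is $\ord_p\sigma_L$. This is nonnegative, and it is positive if $p\in D$. The right side is at most $1$, and it is $0$ if $p\notin D$. If $m(p)=3$ and $p\notin E$, then $p$ is the intersection of the traces on $T$ of general planes through two lines of $D$. These lines meet $T$ at distinct points, so $p$ is a general point of $T$ and both sides are $0$. This proves the inequality. By Lemma \ref{invariant}, $d_T(\Lambda,p)$ is then the smallest of the numbers $d_\Pi(\Lambda,p)$, as $\Pi$ runs over the planes of $\Sigma$ through $p$. This minimum is at most $1$ by Proposition \ref{normal}(a) and (b).

In the remaining case $m(p)=2$ and a line of $\Lambda_F$ passes through $p$. Then $d_T(\Lambda,p)\leq1$ by Proposition \ref{normal}(a).

\smallskip\noindent{\it Step 2. We have $N/S\cdot(1,\widetilde P)\sim I_{\Sigma'}(E-\Lambda_F)$.}

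The pair $(1,\widetilde P)$ lies in $N$ because $\Lambda_F$ is effective. For homogeneous $(f,u)\in N$, let $\theta(f,u)$ be the rational form on $\Sigma'$ equal to $u-\widetilde Pf$ on $F$ and to $u$ on $\widetilde P$. It is regular along the double lines, since $f$ is regular along those contained in $F$. It has at most simple poles along $\Lambda_F$, it has no other poles, and it vanishes on $E$. So $\theta$ maps $N$ into $I_{\Sigma'}(E-\Lambda_F)$. Its kernel is $S\cdot(1,\widetilde P)$.

Conversely, let $h\in I_{\Sigma'}(E-\Lambda_F)$ be homogeneous. Its restriction to $\widetilde P$ is regular along every curve, so it is the restriction of some $u\in S$. Put $f=(u-h)/\widetilde P$ on $F$. Along a line of $F\cap\widetilde P$, the form $u-h$ is regular and vanishes on $\widetilde P$. It is therefore a multiple of $\widetilde P$, and $f$ is regular there. Along every other curve of $F$ the form $\widetilde P$ is a unit. Hence $f\in I_F(-\Lambda_F)$. Since $h$ vanishes on $E$, we have $f=u/P$ on $E$. Thus $(f,u)\in N$ and $\theta(f,u)=h$.

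\smallskip
By Step 2 and \eqref{free}, $\HH(N)\sim\HH(I_{\Sigma'}(E-\Lambda_F))$. By Step 1, Theorem \ref{resolve} applies to this divisor.
\end{proof}

\begin{theorem}\label{socle}
Let $D$ be a stick figure, and let $s\in M(D)$ be a nonzero homogeneous element with $\m s=0$. There is a stick figure $Y$ with $M(Y)\sim M(D)/ks$.
\end{theorem}

\begin{proof}
Let $A=\bigoplus_iH^0(\mathcal O_D(i))$. Then $A$ has depth two and $M(D)=A/(S/I_D)$. Choose $a\in A_j$ representing $s$. Let $K$ and $B$ be the kernel and the image of
\[S\oplus S(-j)\longrightarrow A,\qquad(v,u)\longmapsto v+ua.\]
Then $\HH(K)\cong H^1_\m(B)\cong A/B=M(D)/ks$.

Let $T$ be a general plane. Since $Ts=0$, there is a form $g\in S_{j+1}$ that restricts to $Ta$ on $D$. It vanishes on $D\cap T$. Because $T$ is a nonzerodivisor on $A$ and $s\neq0$, we have $g\notin(T)$ and
\[K=\{(v,u)\mid Tv+ug\in I_D\}.\]
Let $F$ be a general cover of $D$, and put $E=F\cap T$ and $\sigma=g|_E$. The lines of $E$ are general lines of $T$ through the distinct points of $D\cap T$. So $(D,\sigma)$ is a marking, and $g$ vanishes at no node of $E$. As $I_E=(T,F)$ and $F\in I_D$, the map
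\[K(-1)\oplus S(-\deg F)\longrightarrow G(D,\sigma),\qquad(v,u,w)\longmapsto(Tv+ug+wF,\,u)\]
is surjective. Its kernel is freely generated by $(F,0,-T)$. Hence
\[\HH(G(D,\sigma))\sim M(D)/ks.\]

For each zero of each $\sigma_L$, counted with multiplicity, take a general line of $T$ through it. Divide the product of these lines by enough general lines to obtain $\pi\in\mathcal P$ of degree $j+1$. Each $\pi/\sigma_L$ is a rational function on $L$ whose zeros and poles lie on no other line of $D\cup E$. We can write it as a product of functions with one zero and one pole, all at such points. (A constant is a product of two of these.) Let $Z$ be the set of all the zeros and poles used, so that $D\cap Z=\emptyset$.

Apply Proposition \ref{flex} to these factors in turn, for all $L$. The curve remains disjoint from $Z$, so the hypothesis holds at every stage. We reach a marking $(D',\sigma')$ with $\sigma'\in\mathcal P$ and $\HH(G(D',\sigma'))\sim M(D)/ks$. Proposition \ref{close} completes the proof.
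\end{proof}

\section{Stick figures and their deficiency modules}

We can now solve Problem \ref{prob}.

\begin{theorem}\label{main}
Let $M$ be a graded $S$-module of finite length. For every sufficiently large $h$ there is a stick figure $Y$ with $M(Y)\cong M(-h)$. In particular, every even liaison class of curves in $\pr^3$ contains a stick figure.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of graded modules that are, up to shift, deficiency modules of stick figures. By repeated use of Theorem \ref{socle}, $\mathcal C$ is closed under graded quotients. It is also closed under duals: apply Theorem \ref{resolve} to $-Y$ on a general cover of a stick figure $Y$, and use Lemma \ref{dual}. Therefore $\mathcal C$ is closed under graded submodules as well.

After a shift we may assume that $M$ lives in degrees $0,\ldots,t$. Choose a surjection $V=\bigoplus_{i=1}^nS(-d_i)\to M$ with all $d_i\geq0$. Let $D=D_0\cup\cdots\cup D_n$ be a union of pairwise disjoint lines, where each $D_i$ consists of so many general lines that it lies on no surface of degree at most $t$. Define $V\to M(D)$ by sending $(f_1,\ldots,f_n)$ to the class of the section equal to $0$ on $D_0$ and to $x_0^{d_i}f_i$ on $D_i$.

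This map is injective in degrees at most $t$. Indeed, if the section is the restriction of a form of such a degree, then the form vanishes on $D_0$ and is zero; hence each $f_i$ is zero. It follows that $M$ is a quotient of the image, which is a submodule of $M(D)$. So $M\in\mathcal C$.

Remark \ref{cover} supplies all larger shifts, and Theorem \ref{known}(b) gives the last assertion.
\end{proof}

Our first application uses basic double links of stick figures as in \cite{BM1,BM2}. Theorem \ref{main} provides a stick figure from which to start in every class.

\begin{theorem}\label{zeuthen}
Let $C\subseteq\pr^3$ be a curve. There is a curve $C'$, obtained from $C$ by finitely many basic double links, that belongs to an irreducible flat family of curves with constant cohomology containing a stick figure.
\end{theorem}

\begin{proof}
Put $M=M(C)$. For a curve $X$ and an integer $h$ with $M(X)\cong M(-h)$, let $\eta(X)$ be the Hilbert series of $I_X(h)$. Consider a basic double link with ideal $HI_X+(F)$, where $\deg F=d$. It raises $h$ by one and adds $z^e/(1-z)^3$ to $\eta$, where $e=d-h-1$. Call $e$ its level.

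The first link may have any sufficiently large level. A link of level $e$ may be followed by one of any level at least $e-1$, using the same $F$ multiplied by general planes. If $X$ is a stick figure and we begin with a general cover, enlarged by general planes, then all these links produce stick figures by Remark \ref{cover}.

Choose a stick figure $Y$ with $M(Y)\sim M$. The two ideals have rank one, so
\[\eta(C)-\eta(Y)=\frac{q_1(z)-q_2(z)}{(1-z)^3}\]
for Laurent polynomials $q_1,q_2$ with nonnegative integer coefficients. Choose an interval $[a,b]$ containing all their exponents, with $b$ large. On both curves perform links of levels $b,b-1,\ldots,a$. Then perform links on $C$ whose levels are the exponents of $q_2$, with multiplicity and in increasing order. Do the same on $Y$ with $q_1$.

The resulting curves $C'$ and $Y'$ have the same series $\eta$. Since $\dim_k(I_X)_{i+h}=\binom{i+h+3}{3}-O(i)$, they have the same $h$. So they have the same Hilbert function and isomorphic modules, and Theorem \ref{known}(c) applies.
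\end{proof}

\begin{theorem}\label{arrangement}
For every graded $S$-module $M$ of finite length, there is an arrangement of planes in $\pr^3$ whose reduced singular locus $C$ satisfies $M(C)\sim M$. At most three of the planes contain any given line.
\end{theorem}

\begin{proof}
Take a nonempty stick figure $Y$ with $M(Y)\sim M$. Let $\Sigma_0$ consist of two general planes through each line of $Y$. Then $\Sigma_0$ is simple, and $Y$ is a union of some of its double lines. Let $\mathcal L$ be the set of the other double lines. Add a general plane through each $\ell\in\mathcal L$ to obtain $\Sigma_1$, and let $C$ be the reduced singular locus of $\Sigma_1$. The lines of $\mathcal L$ lie on three planes of $\Sigma_1$, and the other lines of $C$ lie on two.

Let $(O,\mathfrak p)$ be the local ring of a union of two or three planes at the generic point of their common line, and let $\overline O$ be its normalization. Since $O$ is Gorenstein, $(O:\mathfrak p)/O$ has length one. For two planes this gives $O:\mathfrak p=\overline O$. For three planes, $\overline O/O$ has length three and $\mathfrak p^2\overline O\subseteq O$. Hence $O:\mathfrak p=O+\mathfrak p\overline O$, which consists of the triples of functions that agree on the line.

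Let $G_0$ be the module of tuples $(f_\Pi)$ of elements of $S$, indexed by the planes of $\Sigma_0$, such that $f_\Pi=f_{\Pi'}$ on $\Pi\cap\Pi'$ whenever this line is in $\mathcal L$. Let $G_1$ be the module of tuples indexed by the planes of $\Sigma_1$ whose three relevant entries agree on each line of $\mathcal L$. Put $R_i=S/(\Sigma_i)$. Reduce each entry $f_\Pi$ modulo $\Pi$. By the local computation, this identifies $R_0:I_YR_0$ and $R_1:I_CR_1$ with quotients of $G_0$ and $G_1$ by free submodules. So Lemma \ref{dual} and \eqref{free} give
\[\HH(G_0)\sim M(Y)^\vee,\qquad\HH(G_1)\sim M(C)^\vee.\]
For each $\ell\in\mathcal L$, subtract from the entry of the new plane the entry of one of the two old planes through $\ell$. This yields
\[G_1\cong G_0\oplus\bigoplus_{\ell\in\mathcal L}I_\ell.\]
Since $\HH(I_\ell)=0$, we conclude that $M(C)\sim M(Y)$.
\end{proof}

\begin{example}
Two points of $\pr^1\times\pr^1$ that differ in both coordinates form the basic nonACM example of \cite{GVT}. They correspond to two skew lines $Y\subseteq\pr^3$, with $M(Y)=k$. In the proof above, $\Sigma_0$ is a tetrahedron having $Y$ as a pair of opposite edges. Adding a general plane through each of the other four edges gives eight planes, whose reduced singular locus has a deficiency module of length one.
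\end{example}

\begin{remark}
Our construction gives no useful bound on the degree of the stick figure, and it does not determine the smallest shift that stick figures attain in a given class. It also leaves open the question of \cite{MNS} for the Jacobian scheme structure, and the analogue of Theorem \ref{main} for linear spaces of higher dimension.
\end{remark}

\end{document}
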